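# A short proof that the regular Lagrangian points of the Burgers equation with fractional Brownian data have dimension H

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molchan proved the Sinai–Frisch conjecture: for the inviscid Burgers equation with fractional Brownian initial velocity of index $H\in(0,1)$, the regular Lagrangian points form a set of Hausdorff dimension $H$. His proof combines a persistence estimate with an earlier reduction due to Molchan and Khokhlov. We give a direct proof that needs neither. It uses an elementary inequality for convex minorants and a shift of one normal random variable. The argument covers all times simultaneously, and it yields Molchan's persistence estimate, with a smaller error term, as a by-product.

## 1. Introduction

Fix $H\in(0,1)$. Let $w$ be fractional Brownian motion on $\mathbb R$, that is, the continuous centred Gaussian process with $w(0)=0$ and $\mathbb E(w(x)-w(y))^2=|x-y|^{2H}$. For $t>0$ put
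$$U(x)=\int_0^x w(s)\,ds,\qquad \Phi_t(x)=U(x)+\frac{x^2}{2t},$$
and let $C_t$ be the greatest convex minorant of $\Phi_t$ on $\mathbb R$. For the inviscid Burgers equation with initial velocity $w$, the set of *regular Lagrangian points* at time $t$ is
$$S_t=\operatorname{supp}(dC_t').$$
It describes the initial positions of the particles that have not collided before time $t$. We write $\dim$ for Hausdorff dimension.

**Theorem.** *Almost surely, $\dim S_t=H$ for every $t>0$. Moreover, every bounded subset of $S_t$ has upper box dimension at most $H$.*

### Previous results

The equality $\dim S_t=H$ was conjectured in 1992 [9, 10], and Sinai [10] proved it for $H=1/2$. Handa [5] proved the lower bound for all $H$. The upper bound for all $H$ was obtained in two stages.

1. Molchan and Khokhlov [8] reduced it to an estimate for either of the persistence probabilities
$$p_T=\mathbb P\big(U(x)\le 1\text{ for }|x|<T\big),\qquad q_T=\mathbb P\big(U(x)\le 0\text{ for }1<|x|<T\big).$$
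They remove the parabola by a Cameron–Martin change of measure. They then remove the random supporting line by Fernique's inequality, a logarithmic rescaling and a second change of measure.

2. Molchan [7] proved that $p_T,q_T\le T^{-(1-H)}e^{c\sqrt{\log T}}$. He sums the slope jumps of the concave majorant of the sampled process, which bounds a persistence probability with barrier $-2|x|$. A third change of measure removes this barrier. It uses an inequality of Aurzada and Dereich [3] and reproducing-kernel functions constructed by prediction theory.

Aurzada and Buck [2] extended the persistence result to discrete time. Also, $w(x)+x/t$ is monotone on $S_t$, so the restriction theorem of Angel, Balka, Máthé and Peres [1] implies $\dim S_t\le\max(H,1-H)$. This is sharp only for $H\ge1/2$. For the full range of $H$, I know of no earlier proof other than [7] combined with [8].

### What is new

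The contribution is a direct proof of the upper bound. Suppose a function touches its convex minorant at a point. If we add a convex function to it, the added curvature must appear in the new minorant near that point. This holds whatever the supporting line is, and with or without the parabola, so neither has to be removed.

For fractional Brownian motion, a small convex shift turns any contact point in an interval of length $\delta$ into curvature of order $\delta^H$, up to a logarithm. The total curvature on a unit interval has finite mean. Hence only about $\delta^{-H}$ such intervals can contain contact points.

Sections 2 and 3 contain the whole proof of the Theorem. Section 4, which the Theorem does not need, recovers Molchan's persistence estimate with $(\log T)^{1-H/2}$ in place of $e^{c\sqrt{\log T}}$.

Some ideas are borrowed. Using the total change of slope as a budget is Molchan's idea [7]. A step-shaped shift of the velocity appears in [8], where it serves to move a barrier. Dividing a budget by the share that a random perturbation gives each item recalls the shadow bound of Kelner and Spielman [6]. The lower bound is a variant of Handa's argument. No result from these papers is used.

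### Standard facts

We use two properties of $w$.

**(F1)** For $a\in\mathbb R$ and $r>0$, each of the processes $x\mapsto\pm r^{-H}\big(w(a+rx)-w(a)\big)$ has the law of $w$.

**(F2)** Almost surely $w$ is locally $\gamma$-Hölder for every $\gamma<H$. Also $\mathbb E\max_I|w|<\infty$ for each compact interval $I$. Both statements follow from Kolmogorov's continuity theorem.

These give $\sum_{j\ge0}2^{-j}\,\mathbb E\max_{|x|\le2^j}|w(x)|<\infty$, so almost surely $w(x)=o(|x|)$ as $|x|\to\infty$. Thus, for every $t$, the function $\Phi_t(x)-x^2/(4t)$ is bounded below. In particular $C_t$ is finite and $C_t(x)/|x|\to\infty$.

## 2. Counting contact points

Let $I$ be a closed interval of length $1$. For $F\in C^1(I)$, let $\widehat F$ be its greatest convex minorant on $I$. Let $\mu_F=d\widehat F{}'$, a positive measure on the interior of $I$. Call $y$ a *contact point* of $F$ if $F(y)=\widehat F(y)$. The map $F\mapsto\widehat F$ is continuous in the uniform norm, which makes the events below measurable.

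**Lemma 1.** *Let $F\in C^1(I)$.*

*(a) The total mass of $\mu_F$ is at most $2\max_I|F'|$.*

*(b) Let $G\in C^2(I)$ be convex, with $G''\ge\rho$ on $J=(y-\delta,y+\delta)\subset I$. Put $\eta=F(y)-\widehat F(y)$. Then*
$$\mu_{F+G}(J)\ge\rho\delta-2\eta/\delta .$$

*Proof.* (a) Let $M=\max_I|F'|$. The line of slope $-M$ through the left end of the graph of $F$ lies below $F$, and hence below $\widehat F$. So does the line of slope $M$ through the right end. Therefore $\widehat F$ is continuous, meets these lines at the respective ends, and has all its slopes in $[-M,M]$.

(b) For a continuous convex function $h$, write
$$\Delta h=h(y+\delta)+h(y-\delta)-2h(y)=\int_J(\delta-|x-y|)\,dh'(x).$$
Let $\Gamma=\widehat{F+G}$. Since $\widehat F+G$ is a convex minorant of $F+G$, we have $\Gamma\ge\widehat F+G$ everywhere. At $y$ we also have $\Gamma(y)\le F(y)+G(y)=\widehat F(y)+G(y)+\eta$. Hence
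$$\delta\,\mu_{F+G}(J)\ \ge\ \Delta\Gamma\ \ge\ \Delta\widehat F+\Delta G-2\eta\ \ge\ \rho\delta^2-2\eta.\qquad\square$$

The next lemma supplies an increasing shift of $w$, and so a convex shift of $U$.

**Lemma 2.** *There is $b=b(H)>0$ with the following property. For $a\in\mathbb R$ and $\delta>0$, let*
$$g(x)=4b\,\delta^H\Big(\arctan\frac{x-a}{\delta}+\arctan\frac a\delta\Big).$$
*Then, for every $\lambda\ge1$ and every Borel set $A\subset C(\mathbb R)$,*
$$\mathbb P(w+g/\lambda\in A)\le5\,\mathbb P(w\in A)+e^{-\lambda^2/2}.$$

*Proof.* By (F1), the linear map $h\mapsto\delta^H\big[h((\cdot-a)/\delta)-h(-a/\delta)\big]$ preserves the law of $w$. It therefore suffices to treat $a=0$, $\delta=1$.

Realize $w$ by its spectral representation
$$w(x)=\kappa\int_0^\infty\xi^{-H-1/2}\big[\sin(x\xi)\,dB_1(\xi)+(1-\cos x\xi)\,dB_2(\xi)\big],$$
where $B_1,B_2$ are independent Brownian motions. Its increments have variance $2\kappa^2\int_0^\infty\big(1-\cos((x-y)\xi)\big)\xi^{-2H-1}d\xi$, which equals $|x-y|^{2H}$ for a suitable $\kappa>0$.

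Since $H>0$, the function $\xi^{H-1/2}e^{-\xi}$ is square integrable on $(0,\infty)$. Choose $\beta>0$ so that
$$Z=\beta\int_0^\infty\xi^{H-1/2}e^{-\xi}\,dB_1(\xi)$$
is standard normal, and put $b=\kappa\beta/4$. Then
$$\mathbb E[Zw(x)]=\kappa\beta\int_0^\infty e^{-\xi}\,\frac{\sin x\xi}{\xi}\,d\xi=4b\arctan x=g(x).$$
So $v=w-Zg$ is uncorrelated with $Z$. As they are jointly Gaussian, $v$ and $Z$ are independent.

Passing from $w=v+Zg$ to $w+g/\lambda$ replaces $Z$ by $Z+1/\lambda$. At a point $z\le\lambda+1/\lambda$, the density of $Z+1/\lambda$ divided by that of $Z$ is
$$e^{z/\lambda-1/(2\lambda^2)}\le e^{3/2}<5 .$$
The remaining values of $Z+1/\lambda$ have probability $\mathbb P(Z>\lambda)\le e^{-\lambda^2/2}$. Conditioning on $v$ gives the claim. $\square$

**Proposition.** *Let $F=U+f$ on $I$, where $f\in C^1(I)$ is deterministic. Divide $I$ into $n\ge2$ closed cells of equal length, and let $N_n$ be the number of cells that contain a contact point of $F$. Then*
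$$\mathbb E N_n\le3+\frac{30}{b}\,n^H\sqrt{2\log n}\;\mathbb E\max_I|F'| .$$

*Proof.* Put $\delta=1/n$ and $\lambda=\sqrt{2\log n}\ge1$. Let $Q$ be a cell other than the two end cells. Let $a$ be its midpoint and $Q^*=(a-\frac32\delta,\,a+\frac32\delta)\subset I$.

Take $g$ from Lemma 2. Replacing $w$ by $w+g/\lambda$ replaces $F$ by $F+G$, where $G(x)=\lambda^{-1}\int_0^xg$. We have
$$G''(x)=\frac{4b\,\delta^{H-1}}{\lambda\,\big(1+(x-a)^2/\delta^2\big)} .$$
Thus $G$ is convex, and $G''\ge b\delta^{H-1}/\lambda$ on $Q^*$. If $Q$ contains a contact point of $F$, then Lemma 1(b) with $\eta=0$ gives
$$\mu_{F+G}(Q^*)\ge b\delta^H/\lambda. \tag{1}$$
By Lemma 2 and Markov's inequality,
$$\mathbb P(Q\text{ contains a contact point})\le5\,\mathbb P\Big(\mu_F(Q^*)\ge\frac{b\delta^H}{\lambda}\Big)+\frac1n\le\frac{5\lambda n^H}{b}\,\mathbb E\mu_F(Q^*)+\frac1n .$$
Each point lies in at most three of the intervals $Q^*$, so Lemma 1(a) gives $\sum_Q\mu_F(Q^*)\le6\max_I|F'|$. Sum over $Q$ and add $2$ for the end cells. $\square$

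## 3. Proof of the Theorem

First note that
$$C_t=\Phi_t\quad\text{on }S_t. \tag{2}$$
Indeed, suppose $C_t(y)<\Phi_t(y)$. On a short interval around $y$, the chord of $C_t$ lies below $\Phi_t$. Replacing $C_t$ there by this chord gives a convex minorant that is at least as large. By maximality $C_t$ is affine on that interval, so $y\notin S_t$.

**Upper bound.** Fix integers $k\ge1$ and $m$. Let $K_{k,m}$ be the set of contact points of $F=\Phi_{1/k}$ on $I=[m,m+1]$. For $s>H$, the Proposition and (F2) give
$$\mathbb E\sum_{j\ge1}2^{-js}N_{2^j}<\infty .$$
So almost surely $K_{k,m}$ is covered by $o(2^{js})$ intervals of length $2^{-j}$. Let $s\downarrow H$ along a sequence. Almost surely, all the countably many sets $K_{k,m}$ have upper box dimension at most $H$.

Now let $t>0$ be arbitrary, and take $k\ge1/t$. The function $C_t(x)+(k-1/t)x^2/2$ is a convex minorant of $\Phi_{1/k}$, and by (2) it equals $\Phi_{1/k}$ on $S_t$. Hence $S_t\cap[m,m+1]\subset K_{k,m}$ for every $m$. This proves the statement about box dimension, and with it $\dim S_t\le H$.

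**Lower bound** (after Handa [5]). Fix a path that has the Hölder property in (F2) and satisfies $w(x)=o(|x|)$. Let $t>0$ and $p\in\mathbb R$. Since $C_t$ grows superlinearly, $C_t(x)-px$ has a leftmost minimizer $y$. The function $C_t$ cannot be affine in a neighbourhood of $y$, so $y\in S_t$. By (2) and $\Phi_t\ge C_t$, the point $y$ also minimizes $\Phi_t(x)-px$. Hence $\Phi_t'(y)=p$.

Thus $\Phi_t'(x)=w(x)+x/t$ maps $S_t$ onto $\mathbb R$. A locally $\gamma$-Hölder map $\psi$ satisfies $\dim\psi(E)\le\gamma^{-1}\dim E$ for every set $E$ (see [4, Chapter 2]). Therefore $\dim S_t\ge\gamma$ for every $\gamma<H$. $\blacksquare$

## 4. A by-product: the persistence estimate

The same count gives a sharper form of [7, Proposition 3].

**Corollary.** *There is $c=c(H)$ such that, for all large $T$,*
$$\max(p_T,q_T)\le c\,T^{-(1-H)}(\log T)^{1-H/2}.$$

*Proof.* Use the notation of the Proposition and its proof, with $F=U$ and $I=[0,1]$. Call a cell *marked* if $U-\widehat U\le\varepsilon_n$ at one of its points, where
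$$\varepsilon_n=\frac{b\,\delta^{1+H}}{4\lambda}.$$
For a marked cell other than an end cell, Lemma 1(b) gives (1) with its right side halved. The rest of that proof is unchanged, so the expected number of marked cells is $O(n^H\sqrt{\log n})$.

Take $n=\lfloor T/\sqrt{\log T}\rfloor$. Then $\varepsilon_n$ is of order $T^{-1-H}(\log T)^{H/2}$. For large $T$ we therefore have $T^{-1-H}\le\varepsilon_n$, and also $1/T\le\delta/2$.

Let $Q$ be any cell, let $a$ be its midpoint, and put
$$R(x)=U(x)-U(a)-w(a)(x-a).$$
By (F1), the process $x\mapsto-T^{1+H}R(a+x/T)$ has the law of $U$. Since $I\subset(a-1,a+1)$, this has two consequences.

* With probability at least $p_T$, we have $R\ge-T^{-1-H}$ on $I$. Then the tangent to $U$ at $a$, lowered by $T^{-1-H}$, lies below $U$ on $I$. So $U(a)-\widehat U(a)\le\varepsilon_n$, and $Q$ is marked.

* With probability at least $q_T$, we have $R\ge0=R(a)$ on $I\setminus Q$. Then $R$ attains its minimum over $I$ at a point of $Q$. Since $U-R$ is affine, this is a contact point of $U$, and $Q$ is marked.

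Summing over the $n$ cells gives $n\max(p_T,q_T)=O(n^H\sqrt{\log n})$. Substituting the value of $n$ proves the claim. $\square$
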